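# Rerouting Shortest Paths Is Hard at Degree Five and Easy at Degree Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shortest Path Reconfiguration asks whether one shortest $st$-path can be turned into another by exchanging one vertex at a time. The problem is known to be PSPACE-complete for some large constant maximum degree, and polynomial for maximum degree three. We determine the threshold: it is PSPACE-complete for maximum degree five, and can be solved in polynomial time for maximum degree four. The hard instances are also bipartite and 3-degenerate, have bounded bandwidth, and have solution graphs with at most two components. The reduction shows in addition that deciding whether *all* shortest $st$-paths can be rerouted to each other is PSPACE-complete, which answers a question of Bonsma.

## 1 Introduction

An instance of *Shortest Path Reconfiguration (SPR)* consists of a graph $G$ with unit edge lengths, two vertices $s$ and $t$, and two shortest $st$-paths $P$ and $Q$. The *solution graph* $SP(G,s,t)$ has a vertex for every shortest $st$-path, and an edge for every two paths that differ in exactly one vertex. We have to decide whether $P$ and $Q$ lie in the same component of this graph.

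Kamiński, Medvedev and Milanič [8] introduced the problem, and showed that exponentially many steps may be needed. Bonsma [1] proved that it is PSPACE-complete, using graphs of unbounded degree. Polynomial time algorithms are known for chordal and claw-free graphs [1], planar graphs [2], and several other classes [5].

Less is known about the role of the maximum degree. Wrochna [12] proved PSPACE-completeness for bounded bandwidth, and hence for some maximum degree that depends on a simulated Turing machine. On the positive side, Bonsma [2] gave a dynamic programming algorithm that is polynomial if every vertex has at most two neighbors in each adjacent distance layer. This covers maximum degree three, but he also showed that the algorithm may take exponential time at degree four. Bousquet, Gajjar, Lahiri and Mouawad [3] asked for the complexity on 2-, 3- and 4-degenerate graphs.

We settle the complexity of SPR for every value of the maximum degree. In Section 3 we show that **SPR is PSPACE-complete for maximum degree five** (Theorem 4). The graphs have bounded bandwidth and are 3-degenerate, so this strengthens [1] and [12], and answers the question from [3] for degeneracy three and four. In Sections 4 and 5 we show that **SPR can be solved in polynomial time for maximum degree four** (Theorem 13). So the bound five is optimal, unless P = PSPACE.

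The main problem left open in [1] is the complexity of deciding whether $SP(G,s,t)$ is connected. In our reduction, the solution graph of every YES-instance is connected. Hence **the connectivity problem is PSPACE-complete** as well, on the same class of graphs.

Several ingredients come from earlier work. We encode computations by local rewriting as in [12], and use the clock-and-restart idea of Gopalan et al. [7]. The sets of path classes that we track in Section 3 also underlie the algorithm in [2]. The new part of the reduction is a way to impose any local relation on these sets within degree five. For degree four we show that the beginning and the end of a path interact only through a position on a path or cycle. This allows us to apply the mountain climbing theorem [11,6]. We unwind the cycles into integer heights, much as is done for 3-colorings in [4]. The proof of one lemma, marked with a star, is given in the appendix.

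## 2 Preliminaries

Let $d$ be the distance from $s$ to $t$. A graph is *layered* if its vertices are partitioned into *layers* $L_0=\{s\},L_1,\dots,L_d$ with $t\in L_d$, and every edge joins two consecutive layers. Every instance becomes layered when we delete the vertices and edges that lie on no shortest $st$-path.

We direct the edges from $L_i$ to $L_{i+1}$. For an edge $uy$, the tail $u$ is a *parent* of $y$, and the head $y$ is a *child* of $u$. Paths in layered graphs are always directed, so the $st$-paths are exactly the shortest ones. Two paths with the same ends are *adjacent* if they differ in one vertex, and passing from one to the other is a *rerouting step*. They are *equivalent* if they are joined by a sequence of rerouting steps. By $X(y)$ we denote the set of equivalence classes of $sy$-paths. Every edge $uy$ induces a map $X(u)\to X(y)$, and $X(t)$ is the set of components of $SP(G,s,t)$.

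**Proposition 1** *For $y\ne s$, the set $X(y)$ is obtained from the disjoint union of the sets $X(u)$, over all parents $u$ of $y$, by the following identifications. Whenever two parents $u,u'$ of $y$ have a common parent $w$, the images of each $\xi\in X(w)$ in $X(u)$ and $X(u')$ are identified.*

*Proof:* A rerouting step on an $sy$-path either keeps the parent $u$ of $y$, and then it is a step on an $su$-path, or it replaces $w,u,y$ by $w,u',y$. □

## 3 PSPACE-completeness for maximum degree five

A *word system* is a directed multigraph whose nodes are arranged in levels $0,\dots,n$, together with a set of relations. Levels $0$ and $n$ have one node each. The arcs, called *letters*, go from one level to the next, and every node outside level $0$ is entered by a letter. A *relation* $\lambda\mu=\lambda'\mu'$ is a pair of paths of length two with the same ends. The *width* is the largest number of letters and relations that end in one level.

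A *word* is a path starting in level $0$, and it is *complete* if it ends in level $n$. Two words are equivalent if one is obtained from the other by repeatedly replacing one side of a relation by the other. By $W(o)$ we denote the set of classes of words that end in the node $o$.

**Lemma 2** *There is a constant $\kappa$ such that, given a word system of width at most $\kappa$ and complete words $\alpha,\beta$, it is PSPACE-hard to distinguish between these two cases: all complete words are equivalent, or there are exactly two classes, one containing $\alpha$ and one containing $\beta$.*

*Proof:* Fix a deterministic one-tape machine $M$ that decides a PSPACE-complete language, using $n=O(|x|)$ cells on input $x$. We define a deterministic machine $M'$ whose head moves from cell $1$ to cell $n$ and back, forever. Its transitions may depend on the cell number and on $x$. Its tape has one track for a configuration of $M$, and one for an $n$-digit counter. The base of the counter is a constant, so large that $M$ halts before the counter overflows. Every round trip has one of three modes.

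- A *reset* round writes the initial configuration of $M$ and the counter value zero. It is followed by a run round.
- A *run* round increments the counter, and performs a step of $M$ if the first track holds a non-halting configuration. It is followed by an erase round if that track holds an accepting configuration. Otherwise it is followed by a reset round if the counter overflowed, and by a run round if not.
- An *erase* round writes blanks everywhere, and is followed by an erase round.

Let $\alpha$ and $\beta$ be the configurations of $M'$ after a complete reset round and a complete erase round. Because of the counter, every configuration of $M'$, with arbitrary tape contents, leads to $\alpha$ or $\beta$. If $M$ accepts $x$, then $\alpha$ leads to $\beta$. Otherwise $\alpha$ and $\beta$ lie on different directed cycles of the configuration graph. All out-degrees are one, so the underlying undirected graph has one component in the first case, and two components that separate $\alpha$ from $\beta$ in the second.

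Write configurations as words with one letter per cell, attaching the state to the scanned cell. Each inner level has two nodes, which record whether the scanned cell has been passed. A transition changes two consecutive letters, and becomes a relation. □

We now turn a word system into a layered graph $G$, which is built one layer at a time with the help of a changing digraph $H$. In a *step* we first modify $H$, and then append a layer with one copy of every vertex of $H$. The parents of the new copy of $v$ are the previous copy of $v$, if there is one, and the previous copies of the in-neighbors of $v$. So a copy of $v$ has degree at most

$$2+(\text{in-degree of } v \text{ in the step that creates the copy})+(\text{out-degree of } v \text{ in the next step}). \tag{1}$$

We write $X(v)$ for the set of classes at the latest copy of $v$. A step is *idle* if it does not modify $H$. We call $H$ *settled* if the last step was idle, and the edge between the last two copies of each vertex induces a bijection. Every arc $u\to v$ then gives a map $X(u)\to X(v)$. The arc is *neutral* if this map is a bijection, and in that case we identify the two sets.

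A *probe at $v$* consists of arcs $v\to a\to e\leftarrow h$, where the first two are neutral, and $a$ and $e$ have no other arcs. It *carries* the map $X(h)\to X(e)=X(v)$. A vertex is *plain* if, apart from a probe at it, it has one in-arc, which is neutral, and at most one out-arc.

We use the six operations below. Each starts from a settled digraph and ends with an idle step, which is not listed, and after which $H$ is settled again. Their effects follow from Proposition 1.

We only discuss the vertices that receive a new in-arc, or that have an in-neighbor whose set changes. For any other vertex $y$, each class at an in-neighbor is identified with its image in $X(y)$. Then $X(y)$ stays the same, provided that the routes into $y$ from a common vertex, along the arcs of two consecutive steps, give the same map. This condition will fail only in *Identify*.

*Add.* Add a vertex $y$ with one or two in-neighbors. For one in-neighbor $u$ we get $X(y)=X(u)$. For two nonadjacent in-neighbors without a common in-neighbor, $X(y)$ is the disjoint union of their sets. If instead each of the two has a single in-arc, which is neutral and comes from the same vertex $\sigma$, then $X(y)=X(\sigma)$.

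*Delete.* Delete some vertices. The other sets do not change.

*Stretch.* Suppose the only arcs at $e$ are $v\to e\leftarrow h$, with $v\to e$ neutral. Add a vertex $e'$ with the arc $e\to e'$. In a second step, replace $h\to e$ by $h\to e'$. The copies of $h$ and $e$ have a common parent, so $X(e')$ remains $X(e)$. This gives a probe $v\to e\to e'\leftarrow h$ that carries the map of the old arc $h\to e$.

*Slide.* Given a probe at $v$ and a plain out-neighbor $u\neq a$ of $v$, replace $v\to a$ by $u\to a$. The classes at $a$ and $u$ are identified through $v$. So we get a probe at $u$ with the same map.

*Pass.* Suppose there is a probe at $v$, and there are arcs $v\to u\to b$ outside the probe, with $b$ plain. The vertex $u$ may have a third arc, and the map $f$ of $v\to u$ is arbitrary. Perform the following three steps. The last three columns bound the two variable terms of (1), for the copies created in that step.

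| Step | Remove | Add | $a$ | $b$ | $e$ |
|---|---|---|---|---|---|
| (previous) | | | $1+1$ | $1+2$ | $2+0$ |
| 1 | $v\to a,\ u\to b$ | $u\to a,\ b\to a$ | $2+1$ | $0+3$ | $2+0$ |
| 2 | | $b\to e$ | $2+1$ | $0+2$ | $3+0$ |
| 3 | $a\to e,\ b\to a$ | $a\to b$ | $1+1$ | $1+2$ | $2+0$ |

In Step 1, the new copy of $a$ has copies of $a,u,b$ as parents. Through $v$, each $\xi\in X(a)$ is identified with $f(\xi)\in X(u)$. Through $u$, the sets $X(u)$ and $X(b)$ are identified. So $X(a)$ becomes $X(u)$.

In Step 2, the new copy of $e$ has copies of $e,a,b,h$ as parents. Through $a$, each $\xi\in X(e)$ is identified with $f(\xi)\in X(a)$. Through $b$, the sets $X(a)$ and $X(b)$ are identified, and each class at $h$ is identified with its image in $X(e)$. So $X(e)$ becomes $X(u)$ too.

In Step 3, $X(b)$ does not change, because $X(a)$ and $X(b)$ are again identified through $b$. Finally we apply *Stretch* to $b\to e\leftarrow h$. Altogether, the probe has moved to $b$, its map has been composed with $f$, and $u\to b$ has been replaced by two neutral arcs $u\to a\to b$.

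*Identify.* Suppose we have arcs $z\to e\leftarrow h$ and a probe $z\to a'\to e'\leftarrow h$, where $z\to e$ is neutral and $e$ has no other arcs. Let $f,g:X(h)\to X(z)$ be the two maps. Add $e\to e'$, and in a second step delete $a'$ and $h$. In the first step, the sets at $e,a',e'$ are identified with each other through $z$ and $a'$, and $f(\xi)$ is identified with $g(\xi)$ through $h$. So we are left with $z\to e\to e'$, where $X(e')$ is the quotient of $X(z)$ by $f(\xi)=g(\xi)$, for all $\xi\in X(h)$. The terms in (1) are at most $2+1$ for $e$ and $3+0$ for $e'$.

**Lemma 3** *Given a word system of width at most $\kappa$, one can construct in polynomial time a 3-degenerate layered graph $G$ of maximum degree at most five, with layers of bounded size, such that the components of $SP(G,s,t)$ correspond bijectively to the classes of complete words. From a complete word, a path in the corresponding component can be computed in polynomial time.*

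*Proof:* For every node $o$ we build a directed path in $H$, the *line* of $o$. It ends with a *trunk* of $2\kappa+3$ vertices, which are joined by neutral arcs and have the set $W(o)$. The first trunk vertex is called $\sigma_o$. Each letter leaving $o$ is assigned its own vertex among the third, fifth, seventh, … vertices of the trunk. Whenever a probe is moved, every non-plain vertex on its route will be followed by a plain one.

For level $0$, we start with one vertex, whose first copy is $s$, and extend it to a trunk. The other levels are treated in order, and the line of a node $o'$ is built as follows.

1. For every letter entering $o'$, add a *branch vertex*, as an out-neighbor of the trunk vertex assigned to this letter. Start the line with the first branch vertex. For each further branch vertex, append a vertex whose in-neighbors are this branch vertex and the end of the line, and then append a plain vertex. The set at the end of the line is now the disjoint union of the sets $W(o)$, with one term for each letter from a node $o$ to $o'$.

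2. For every relation $\lambda\mu=\lambda'\mu'$ from a node $o$ to $o'$, do the following.
   - Add an out-neighbor $h$ of $\sigma_o$.
   - Add a vertex whose in-neighbors are $h$ and the second trunk vertex of $o$, and apply *Stretch*. This gives a probe that carries the identity of $W(o)$.
   - Using *Slide* and *Pass*, move this probe through the branch vertices of $\lambda$ and $\mu$ to the end $z_0$ of the line of $o'$. Regard its arcs $z_0\to z\to e$ as an extension of that line.
   - Create a second probe with the same $h$, and move it through the branch vertices of $\lambda'$ and $\mu'$ to $z$.
   - Apply *Identify*, and append a plain vertex.

   At the end of the line, this identifies $\xi\lambda\mu$ with $\xi\lambda'\mu'$ for every $\xi\in W(o)$.

3. Append the trunk.

A relation is applied to a word either on its last two letters, or within the word obtained by removing its last letter. Hence the set on the new trunk is $W(o')$.

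When level $j$ is finished, we delete the lines and branch vertices of level $j-2$, and make $|V(H)|$ idle steps. We let $t$ be the last copy of $\sigma_o$, for the node $o$ of level $n$. Then $X(t)=W(o)$. To obtain the path of a word, follow the copies of $\sigma_o$ for the current node $o$, and use the idle steps at the end of each level to move along the next letter.

At most three levels are present at any time. Each has a bounded number of non-plain vertices and is traversed by a bounded number of probes. So $|V(H)|$ is bounded, and there are $O(n)$ layers. Between operations, every vertex of $H$ has at most three arcs. With (1) and the counts given for *Pass* and *Identify*, it follows that all degrees in $G$ are at most five.

Finally, suppose $G$ has a subgraph of minimum degree at least four. The vertices in its first nonempty layer have four children. The only such vertex in a layer is the copy of $b$ created in Step 1 of *Pass*. Its child that is a copy of $a$ then belongs to the subgraph, but has only one parent and at most two children in it. This is a contradiction, so $G$ is 3-degenerate. □

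**Theorem 4** *There is a constant $c$ such that, for bipartite 3-degenerate graphs of maximum degree five and bandwidth at most $c$, it is PSPACE-hard to distinguish between these two cases:*

- *$SP(G,s,t)$ is connected;*
- *$SP(G,s,t)$ has exactly two components, one containing $P$ and one containing $Q$.*

*In particular, both SPR and deciding whether $SP(G,s,t)$ is connected are PSPACE-complete for these graphs.*

*Proof:* Combine Lemmas 2 and 3. A layered graph is bipartite, and its bandwidth is at most twice the size of its largest layer. SPR is in PSPACE by Savitch's theorem [10], and connectivity can be decided by trying all pairs of paths. □

## 4 Cuts in graphs of maximum degree four

From now on $G$ has maximum degree at most four, and all its vertices and edges lie on $st$-paths. A vertex other than $s$ and $t$ has at most three children, and if it has three, then it has only one parent. Every notion and statement has a *mirror* version, obtained by exchanging $s$ and $t$.

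Let $E_i$ be the set of edges from $L_i$ to $L_{i+1}$. Two edges $uy,u'y$ are *left neighbors* if $u$ and $u'$ have a common parent. Two edges $uy,uy'$ are *right neighbors* if $y$ and $y'$ have a common child. The components of these two relations are the *left fans* and *right fans*. A rerouting step can only replace an edge by a left or right neighbor.

We apply the following rules and their mirror versions as long as possible. After each application we delete whatever is no longer on an $st$-path.

**R1.** Delete the edges of $E_i$ that cannot be reached from the edge of $P$ through left and right neighbors. If $Q$ uses such an edge, answer NO.

**R2.** Let $v$ have a single parent $x$, let $y\ne t$ be a child of $v$, and let $u\ne v$ be a child of $x$ and a parent of $y$. Suppose that for every child $z$ of $y$, the paths adjacent to $x,v,y,z$ are equivalent to each other in $G-vy$. Then delete the edge $vy$, and replace $v,y$ by $u,y$ in $P$ and $Q$.

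**R3.** Let $v\ne s,t$. Suppose that no two parents of $v$ have a common parent, that no two children of $v$ have a common child, and that every path $x,v,y$ has an alternative $x,u,y$. Then delete $v$, and use the alternatives in $P$ and $Q$.

Rule R1 clearly preserves the answer. For R2 and R3, apply the replacement to every path of a rerouting sequence. In R2, a step between two paths through $vy$ does not change $x$, so it can be copied. A step that introduces or removes $vy$ can be simulated, by the assumption of the rule. In R3, the two neighbors of $v$ on a path cannot change while the path uses $v$, and the alternatives for $v$ can be exchanged for each other. So we may assume that no rule applies.

Fix $i$ with $3\le i\le d-4$. A *station* with *split* $p\in\{i-2,\dots,i+2\}$ consists of a set $A$ of paths from $L_{i-2}$ to $L_p$ and a set $B$ of paths from $L_{p+1}$ to $L_{i+3}$, such that every member of $A$ followed by every member of $B$ is a path. The station *contains* the $st$-paths that use a member of $A$ and a member of $B$. Within a station, the two parts of a path can be rerouted independently.

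**Definition 5** *A* cut at $i$ *is a graph $\Gamma$ whose nodes are stations, with the following properties.*

- *(C1) The stations that contain a given $st$-path induce a nonempty connected subgraph.*
- *(C2) Any two adjacent $st$-paths are contained in a common station.*
- *(C3) If two adjacent stations have splits $p<p'$, then all paths contained in both have the same vertices in $L_{p+1},\dots,L_{p'}$.*

We will construct a cut of maximum degree two. The natural choice is to use fans as stations. The obstacle is a *fork*: a vertex of $L_i$ with three outgoing edges, each of which has a left neighbor. Mirror forks lie in $L_{i+1}$.

**Proposition 6** *The parent $x$ of a fork $v$ has three children $v,v',c_0$, and the children of $v$ can be named $y_0,y_1,y_2$ such that:*

- *among $y_0,y_1,y_2$, the vertex $v'$ is adjacent exactly to $y_1,y_2$, and $c_0$ exactly to $y_0$;*
- *$y_0$ has the two parents $v,c_0$ and two children $z_1,z_2$, where $z_k$ is a child of $y_k$ but not of $y_{3-k}$.*

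*Proof:* Each child of $v$ is adjacent to one of the at most two other children of $x$. So one of these, $v'$, is adjacent to two children $y_1,y_2$. Let $y_0$ be the third.

Consider R2 for the edge $vy_1$, and a child $z$ of $y_1$. The paths $x,u,y_1,z$ with $u\ne v$ are pairwise adjacent. The path $x,v,y_2,z$, if it exists, is joined to them through $x,v',y_2,z$. The path $x,v,y_0,z$, if it exists, is joined to them without using $vy_1$ in two cases: if $z$ is a child of $y_2$, or if a child $u\ne v$ of $x$ is adjacent to both $y_0$ and $y_1$.

Since R2 does not apply, there is no such $u$, and $y_0,y_1$ have a common child $z_1$ that is not a child of $y_2$. The same holds with the indices $1$ and $2$ exchanged. So $y_0$ has two children, and hence only two parents. The statement follows. □

We call $v'$ the *twin* of $v$. Let $F_k$ be the left fan of $vy_k$, for $k=0,1,2$. Let $U$ be the set of vertices $u$ with $uy_1\in F_1$ and $uy_2\in F_2$, so $v,v'\in U$. The *block* $K(v)$ is the set of all edges from $U$ to $\{y_1,y_2\}$. Mirror forks have blocks as well.

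**Proposition 7** *(a) No child of a fork is a mirror fork. (b) Any two blocks are equal or disjoint.*

*Proof:* (a) The vertex $y_0$ has only two parents. Suppose $y_1$ is a mirror fork. Its child $z_1$ has the parent $y_0$, and the only common parent of $y_0$ and $y_1$ is $v$. By the mirror version of Proposition 6, $v$ then has two parents, which is false. The same holds for $y_2$.

(b) A third tail in $F_1$ or $F_2$ is not a child of $x$, so it shares a second parent with $v'$. Hence if $u\in U\setminus\{v\}$ is a fork, then $v$ or $v'$ is its twin, and $K(u)=K(v)$.

Suppose $K(v)$ meets the block of another fork $u$, say in $F_1$. Then $u$ and its twin are tails in $F_1$. If $u\ne v'$, then $u$ is the third tail, so its twin is $v'$. In that case $v'$ has two parents, so its only children are $y_1,y_2$, and both are children of $u$. In either case $u\in U$, and the blocks are equal.

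Suppose $K(v)$ shares an edge with tail $u$ with the block of a mirror fork $v^*$. Then $uv^*$ is an edge with a left neighbor, by the mirror version of Proposition 6. By (a), $v^*\ne y_1,y_2$. So $u\in U$ is a fork, and $v^*$ plays the role of $y_0$ for $u$. But $v^*$ has three parents, a contradiction. □

**Lemma 8** *A cut at $i$ of maximum degree at most two can be constructed in polynomial time.*

*Proof:* We first construct a cut from fans and blocks, and then repair its nodes of degree three.

*The initial cut.* If $|E_i|=1$, one station suffices. Otherwise, by R1, every edge of $E_i$ lies in a fan with at least two edges. Fans and blocks are complete bipartite, so they define stations with split $i$. Take all blocks, and all fans with at least two edges that are not inside a block. Join a block and a fan if they share an edge. Join two fans if they share an edge that is in no block. By Proposition 7(b), this is a cut.

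Each edge of a fan gives the fan at most one neighbor. Consider a right fan with three edges and tail $u$. If $u$ is a fork, two of these edges lie in one block. Otherwise one of them has no left neighbor. This edge either gives no neighbor, or lies in the block of a mirror fork, and then that block contains a second edge of the fan. Left fans are symmetric. So every fan has degree at most two.

Now consider a block $K(v)$. Its possible neighbors are the right fan $R$ at $v$, the fans $F_1,F_2$, and one right fan for every other vertex of $U$ with three children. If $v'$ has three children, then $x$ is its only parent, so $U=\{v,v'\}$ and $F_1,F_2\subseteq K(v)$. If $|U|=3$, then $F_1,F_2\subseteq K(v)$, and $v'$ has only two children. In both cases the degree is at most two.

So degree three occurs only if $F_1$ and $F_2$ contain third edges $c_1y_1$ and $c_2y_2$ with $c_1\ne c_2$. We then call $v$ *exceptional*. In this case $v'$ has a second parent $x'$, whose children are $v',c_1,c_2$, and $z_k$ is the only child of $y_k$, for $k=1,2$. Since R3 does not apply to $v'$, the vertices $x$ and $x'$ have a common parent $q$. Neither has another parent. Put $Z=\{x,x'\}$, and let $x''$ be the third child of $q$, if there is one. We call $c_k$ *outer* if it is a child of $x''$.

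*A special case.* Suppose that for some exceptional fork, $c_0$ and one of $c_1,c_2$, say $c_1$, are outer. Then we construct a different cut directly. If $x''$ has three children, then $q$ is the only parent of each of its children. By R1 every $st$-path passes through $q$, and one station suffices.

Otherwise the children of $x''$ are $c_0,c_1$. If $c_k$, for $k\in\{0,1\}$, has a third parent $a$, then its only child is $y_k$. The other parents of $y_k$ are among $v,v'$, so $ac_k$ has no right neighbor. It follows that the set of edges that start in $\{x,x',x''\}$ or end in $\{c_0,c_1\}$ is closed under taking neighbors. By R1 it is all of $E_{i-1}$.

Take four stations: the paths through $Z$, through $c_0$, through $x''$, and through $c_1$, with splits $i-2$, $i$, $i-1$ and $i$. Join them in a cycle, in this order. Properties (C1) and (C3) are immediate. A step in $L_i$ keeps one of $x,x',x''$, and a step in $L_{i-1}$ either keeps one of $c_0,c_1$ or exchanges $x$ and $x'$. So (C2) holds too.

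*Repairing an exceptional fork.* We may now assume that neither the special case nor its mirror version occurs. For an exceptional fork $v$, let $J=\{0\}$ if $c_0$ is not outer, and $J=\{1,2\}$ otherwise. Then no $c_k$ with $k\in J$ is outer. A path through $Z$ is *inner* if it contains some $c_k$ with $k\in J$. It is a *core path* if it contains one of $y_0,y_1,y_2$. We modify the cut as follows.

- Delete the stations $K(v)$ and $R$.
- For $k=0,1,2$, shrink $F_k$ to the single edge $c_ky_k$, keeping the neighbor given by this edge, if any.
- Remove the inner paths from all stations.
- Add a station $S$ with split $i-2$, which consists of all inner paths and core paths. Join it to the shrunken stations $F_k$ with $k\notin J$.

Being inner depends only on $L_{i-1}$ and $L_i$. The splits in use are $i-2$, $i$ and $i+2$, and none of them separates these layers. So the nodes are still stations. The modified nodes have degree at most two, and no other degree increases. Each $c_k$ has only one parent in $Z$, which gives (C3).

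For (C1), note that $vy_0$ lies in no block, since such a block would contain a second edge at $v$ and meet $K(v)$. So the edges leaving $v$ and $v'$ belonged only to the five stations that were deleted or shrunken. Paths through $v$ or $v'$, and inner paths, are now contained only in $S$. The remaining core paths gain the station $S$, which is adjacent to one of their stations.

For (C2), first consider a step applied to an inner path. It cannot change $q$. It cannot change the vertex in $Z$ either, because $c_k$ is not outer. A step in $L_i$ gives an inner path or a core path, and any other step gives an inner path. So both paths lie in $S$. Next consider any other step that was covered by one of the five stations. Either both paths use the same edge $c_ky_k$, or one of them uses $v$ or $v'$, and then both are core paths. So the step is still covered.

*Combining the repairs.* We repair all exceptional forks and mirror forks, one after the other. The argument above remains valid if different repairs use different stations, and no repair touches the core paths of another. We first show that a core path of $v$ avoids the set $Z^*$ of every other exceptional fork or mirror fork $v^*$.

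Let $v^*$ be a fork, and suppose $Z\cap Z^*\ne\emptyset$. Then the twin of $v^*$ is a child of a vertex in $Z$, so it is adjacent to some $y_k$. Both children of this twin have three parents, so $k\ne0$. Both blocks then contain two of the three edges entering $y_k$. So the blocks are equal, and $v^*=v$.

Let $v^*$ be a mirror fork, with set of parents $Y^*$, and suppose some $y_k$ has a child in $Z^*$. This child is $z_1$ or $z_2$, so it is a child of $y_0$. By the mirror version of the structure above, every parent of a vertex in $Z^*$ has a parent in $Y^*$, and every parent of a vertex in $Y^*$ has two children in $Y^*$. Hence $v$ or $c_0$ lies in $Y^*$, so $x$ has two children in $Y^*$, so $v$ or $v'$ lies in $Y^*$. Then $v^*$ is a child of $v$, contradicting Proposition 7(a).

Finally, no fan is used by two repairs. For a fork and a mirror fork, this would contradict Proposition 7(a). For two forks $v,v^*$, either their blocks would meet, or $v^*=c_0$ and hence $x\in Z^*$. □

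## 5 The algorithm for maximum degree four

Let $\Gamma_1,\dots,\Gamma_r$ be the cuts given by Lemma 8 at $i=3,9,15,\dots$, for $i\le d-4$. Their ranges of layers are disjoint. We divide the paths at these cuts into pieces of bounded length.

For $0\le j\le r$ we define a graph $M_j$. Its vertices are the triples $(\gamma,\pi,\gamma')$, where $\gamma\in\Gamma_j$, $\gamma'\in\Gamma_{j+1}$, and $\pi$ is a path that begins with a member of the set $B$ of $\gamma$ and ends with a member of the set $A$ of $\gamma'$. For $j=0$ we omit $\gamma$ and start at $s$. For $j=r$ we omit $\gamma'$ and end at $t$.

An edge of $M_j$ either changes one vertex of $\pi$, or changes one of the two stations into an adjacent one. In the second case, if the splits differ, the vertices prescribed by (C3) are added to or removed from that end of $\pi$. Let $N$ be the largest number of vertices of any $M_j$. It is polynomial in $|V(G)|$.

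A *configuration* consists of one vertex of each $M_j$, such that consecutive ones agree on their common station. A *move* either follows an edge of one $M_j$ that keeps its stations, or follows edges of $M_{j-1}$ and $M_j$ that change their common station in the same way. So a configuration is an $st$-path together with a station containing it in every cut. By (C1)–(C3), two paths are equivalent if and only if their configurations are connected by moves, for any choice of the stations.

We keep only the component of $\Gamma_j$ used by $P$, and answer NO if $Q$ uses another one. It is a path or a cycle. Label its nodes by distinct residues modulo some $\ell_j\ge3$, such that adjacent labels differ by one. Now replace the label by an integer in its residue class, the *$j$th height*, which changes by $\pm1$ when the station changes.

This turns $M_j$ into a periodic graph $\tilde M_j$, whose vertices have a $j$th and a $(j+1)$th height. The heights numbered $0$ and $r+1$ are always zero. From now on configurations include heights. Given configurations $p$ and $q$ for $P$ and $Q$, we have to decide whether $p$ is connected to a translate $q+\tau$, where $\tau_j\in\ell_j\mathbb Z$.

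For intervals $I,I'$ of integers, $\tilde M_j[I\times I']$ is the subgraph induced by the vertices with heights in the *box* $I\times I'$. A connected subgraph of it is *full* if its two heights take all values in $I$ and in $I'$, respectively. The next lemma is a form of the mountain climbing theorem, with the usual parity proof [6].

**Lemma 9** *Let $I_j$ be finite intervals, and let $C_j$ be a full subgraph of $\tilde M_j[I_j\times I_{j+1}]$, for every $j$. Consider the configurations and moves within $C_0,\dots,C_r$. There is exactly one component, the* main component, *in which every height takes all values of its interval. It projects onto every $C_j$. If $m\in C_{j-1}$ and $m'\in C_j$ have the same $j$th height, and this is an end of $I_j$, then some configuration of the main component contains both.*

*Proof:* We use induction on the length of the chain, ignoring its two outermost heights. For one graph there is nothing to prove. Otherwise split the chain at any $j$, and let $L$ and $R$ be the main components of the two parts. In both, the $j$th height has range $I_j=[a,b]$. We claim that all pairs from $L\times R$ with common height $a$ or $b$ lie in one component, which projects onto $L$ and $R$.

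This is clear if $a=b$. Otherwise choose a pair at height $a$ and a pair at height $b$. Join them by a walk in $L$ and a walk in $R$, each visiting all vertices. Divide both walks into maximal stretches of constant height. Form a graph on the pairs of stretches of equal height, in which two pairs are adjacent if their stretches are consecutive in both walks.

Suppose two stretches have $u,u'$ higher neighbors and $w,w'$ lower neighbors. Then their pair has degree $uu'+ww'$. For an interior stretch $(u,w)$ is $(1,1)$, $(2,0)$ or $(0,2)$, and it is not $(1,1)$ at heights $a$ and $b$. So only the first pair and the last pair have odd degree, and therefore they are joined by a path. This path visits every stretch of both walks, and within a pair of stretches both parts move freely. This proves the claim.

The component that we found has all the stated properties. Any component with full ranges projects into $L$ and $R$ by induction, and contains a pair of height $a$. So it is the same component. □

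Let $p=(p_0,\dots,p_r)$ be a configuration, and let each interval $I_j$ contain its $j$th height. Let $C_j$ be the component of $p_j$ in $\tilde M_j[I_j\times I_{j+1}]$. An *exit* of $C_j$ at an end of $I_j$ or $I_{j+1}$ is an edge from $C_j$ that leaves the box through that end. If both $C_{j-1}$ and $C_j$ have an exit at the same end of $I_j$, then we may extend $I_j$ by one at this end. This is called a *push*.

Start with the one-element intervals given by $p$. A possible push remains possible when other pushes are made. So exhaustive pushing has a unique limit, in which intervals may be infinite. We denote the limit intervals by $I_j(p)$, and their components by $C_j(p)$.

**Lemma 10** *Two configurations $p$ and $q$ are connected if and only if $C_j(p)=C_j(q)$ for all $j$.*

*Proof:* After any finite number of pushes, every $C_j$ is full and $p$ lies in the main component. This is true initially. When a push is made, Lemma 9 gives a configuration connected to $p$ from which both exits can be taken together. So the new height is reached from $p$, and the statement remains true.

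It follows that every vertex of $C_j(p)$ occurs in a configuration connected to $p$. No move leaves the limit boxes, since such a move would allow another push. So $C_j(p)$ is the projection of the component of $p$, and the condition is necessary.

Conversely, suppose the condition holds. Choose intervals $I_j$, reached from $p$ by finitely many pushes, whose components contain all $q_j$. Choose intervals $I'_j$ for $q$ in the same way. From the intervals $I_j$, continue to push within the intervals $I_j\cup I'_j$ for as long as possible. By induction along the pushes that produced the $I'_j$, the result contains every $I'_j$. So $p$ lies in the main component for the intervals $I_j\cup I'_j$. By symmetry so does $q$, with the same graphs $C_j$. □

We cannot make all pushes one at a time, since the intervals may become very long. For long intervals we use periodicity.

We may assume that $p_j$ and $q_j$ project to the same component of $M_j$, since otherwise the answer is NO. Let $\Lambda_j\subseteq\mathbb Z^2$ be the lattice of height changes along the closed walks of this component. We call $M_j$ *geared* if $\Lambda_j$ is generated by one vector $(k,l)$ with $k,l\ne0$. By reversing the labels of $\Gamma_2,\Gamma_3,\dots$ in turn where necessary, we may assume $k,l>0$.

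**Lemma 11 (\*)** *There is a number $T$, polynomial in $N$, for which the following holds, also with the two heights exchanged. Let $\tilde M$ be the component of $p_j$ in $\tilde M_j$, and let $C$ be a full component of $\tilde M[I\times I']$, where $|I|>T$. The intervals may be infinite.*

*(a) If $M_j$ is not geared, then $C$ has an exit at every finite end of $I$. If moreover $|I'|\le T$, let $C^+$ be the component of $\tilde M[\mathbb Z\times I']$ that contains $C$. Then $C$ and $C^+$ have exits at the same ends of $I'$, and $C^+$ contains no other full component of the box.*

*(b) If $M_j$ is geared, then $|I|$ is bounded by a polynomial in $N$ and $|I'|$. For $b,b'\in\mathbb Z\cup\{\infty\}$, the vertices of $\tilde M$ with heights at most $b$ and $b'$ induce a graph with a unique infinite component $D(b,b')$. If $b,b'$ are the upper ends of $I,I'$, then $C\subseteq D(b,b')$, and the two graphs have the same exits at these ends. The same holds for lower ends.*

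*(c) If $|I'|>T$ as well, then $C$ is the only full component of $\tilde M[I\times I']$.*

We call an interval *long* if it has more than $T$ elements, and *short* otherwise.

**Lemma 12** *The intervals $I_j(p)$ can be computed in polynomial time.*

*Proof:* We first show how to perform all upward pushes on the long intervals at once, while the other ends stay fixed.

For geared $M_j$, let $f_j(b)$ be the largest $(j+1)$th height in $D(b,\infty)$. Let $g_j(b')$ be the largest $j$th height in $D(\infty,b')$, and put $f_j(\infty)=g_j(\infty)=\infty$. We have $f_j(b+k)=f_j(b)+l$, and by Lemma 11(b) each value is found by a search among polynomially many vertices. So $f_j$ can be evaluated in polynomial time on binary numbers, and so can $g_j$.

For short $I_j$, put $A_j=B_j=\max I_j$. For long $I_j$, put

$$A_j=\begin{cases}f_{j-1}(A_{j-1})&\text{if } M_{j-1}\text{ is geared,}\\ \infty&\text{otherwise,}\end{cases}\qquad B_j=\begin{cases}g_j(B_{j+1})&\text{if } M_j\text{ is geared,}\\ \infty&\text{otherwise.}\end{cases}$$

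The finite values have polynomially many bits. Let $b_j$ be the upper ends after exhaustive upward pushing of the long intervals. We claim that $b_j=\min(A_j,B_j)$. The components are full, so $b_j\le A_j$ and $b_j\le B_j$, by induction from either side.

We show by induction on $j$ that if $b_j<A_j$, then $C_{j-1}$ has an exit at $b_j$. Note that $I_j$ is long in this case. If $M_{j-1}$ is not geared, apply Lemma 11(a). Otherwise $D(A_{j-1},\infty)$ contains both $D(b_{j-1},b_j)$ and a vertex whose $j$th height exceeds $b_j$. By Lemma 11(b), either $C_{j-1}$ has an exit at $b_j$, or it has an exit at $b_{j-1}$ and $b_{j-1}<A_{j-1}$. In the second case $C_{j-2}$ also has an exit at $b_{j-1}$, by induction. This would allow another push, so the first case holds.

Symmetrically, $b_j<B_j$ implies that $C_j$ has an exit at $b_j$. The two exits cannot both exist, which proves the claim.

Downward pushes are handled in the same way. By Lemma 11 they create no new exits at upper ends of long intervals. So after these two computations, no long interval can be pushed.

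We then look for a push on a short interval. For a box with two short sides, or a geared box with one short side, the exits are found by a direct search. In the remaining case we use Lemma 11(a), and search the finite graph obtained by forgetting the height on the long side. If a push is found, we make it and repeat the whole procedure. Otherwise we have reached the limit. At most $rT$ pushes are made on short intervals. □

**Theorem 13** *SPR can be solved in polynomial time for graphs of maximum degree at most four.*

*Proof:* Apply the reduction rules, construct the graphs $M_j$, and compute all $I_j(p)$ and $I_j(q)$. By Lemma 10, we have to decide whether there are $\tau_j\in\ell_j\mathbb Z$ such that translation by $(\tau_j,\tau_{j+1})$ maps $C_j(q)$ to $C_j(p)$, for all $j$. Here $\tau_0=\tau_{r+1}=0$.

First we require $I_j(q)+\tau_j=I_j(p)$. Unless both intervals are $\mathbb Z$, this either fails or determines $\tau_j$. Given these equalities, there are three cases for each $j$.

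- If both sides of the box are short, or $M_j$ is geared and one side is short, we compare the two components directly.
- If $M_j$ is not geared and exactly one side is long, we replace that side by $\mathbb Z$. By Lemma 11(a), the condition is that $p_j$ and the translate of $q_j$ are connected in this strip.
- If both sides are long, then by Lemma 11(c) the condition is that they are connected in $\tilde M_j$.

In the last two cases, forget the unrestricted heights to obtain a finite graph. The height changes along its walks from $p_j$ to $q_j$, if there are any, form a coset of the lattice generated by its fundamental cycles. So all conditions together form a system of linear equations in integer unknowns, of polynomial size. Such a system can be solved in polynomial time [9]. □

## 6 Discussion

By Theorems 4 and 13, SPR on graphs of maximum degree $\Delta$ is polynomial for $\Delta\le4$ and PSPACE-complete for $\Delta\ge5$. The algorithm only needs the degree bound for the subgraph formed by the shortest $st$-paths. So it also covers the low-degree case treated in [2].

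Two related questions are not settled here. First, we have shown that connectivity of $SP(G,s,t)$ is PSPACE-complete for $\Delta\ge5$, but our algorithm for $\Delta=4$ only decides reachability. We expect that the cuts of Lemma 8 can be used for connectivity too. Secondly, the question from [3] remains for 2-degenerate graphs.

## A Proof of Lemma 11

**Proposition 14** *There is an increasing polynomial $\rho$ with the following property. Let a connected graph have vertex positions in $\mathbb Z$ or $\mathbb Z^2$, which change by at most one along each edge. Let a lattice $\Lambda$ act on the graph by translations, with at most $n$ vertex orbits. Call a vertex* deep *in a box if its distance to the outside of the box exceeds $\rho(n)$. Then all deep vertices are connected within the box.*

*Proof:* Fix a vertex $o$. Every vertex is joined to a translate of $o$ by a walk of length less than $n$. Using a spanning tree of the quotient graph, we see that $\Lambda$ is generated by the vectors $\lambda$ for which $o$ and $o+\lambda$ are joined by a walk of length less than $2n$.

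A maximal linearly independent set of these generators spans a sublattice of index $O(n^2)$. Every coset of this sublattice contains a sum of $O(n^2)$ generators. By Cramer's rule, every vector of $\Lambda$ of norm $O(n)$ is therefore a sum of polynomially many generators. So two vertices whose positions differ by $O(n)$ are joined by a walk of polynomial length.

All positions are within distance $n$ of the affine space through $o$ spanned by $\Lambda$, and every point of this space is within distance $O(n)$ of a vertex. Hence any two vertices are joined by a walk that stays within polynomial distance of the line segment between them. Choose $\rho(n)\ge n$ larger than this distance. □

*Proof of Lemma 11:* Put $T_0=4\rho(N)+4$, and let $T$ be a sufficiently large polynomial in $N$ and $\rho(NT_0)$. We distinguish three cases.

*Case 1: $M_j$ is not geared, and $|I'|\le T_0$.* Consider $C^+$, with the first height as its position. It has at most $NT_0$ orbits under the translations that preserve it. Since its first height takes more than $NT_0$ values, it has a nonzero period, of size at most $2NT_0$.

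Every full component of the box inside $C^+$ has a deep vertex. By Proposition 14 it contains all deep vertices of $C^+$, so it equals $C$. The deep vertices meet every orbit, so $C$ and $C^+$ have exits at the same ends of $I'$.

To find an exit at a finite end of $I$, extend the box to infinity at that end. In the larger box, $C$ is connected to deep vertices outside the old box, and the connecting walk must leave through that end.

*Case 2: $M_j$ is not geared, and $|I'|>T_0$.* Both heights take more than $N$ values, so $\Lambda_j$ lies in neither coordinate axis. Hence it has rank two. We show that $C$ has a vertex that is deep in $I\times I'$.

Since $C$ is full, it contains a walk whose first heights stay at distance more than $\rho(N)$ from the outside of $I$, and take at least $T-2\rho(N)$ values. Suppose no vertex of this walk is deep. Then its second heights stay among the $\rho(N)$ values nearest to one end of $I'$. Let $J$ consist of the $T_0$ values nearest to that end, and let $C'$ be the component of $\tilde M[I\times J]$ that contains the walk.

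Because $C$ is connected and full, $C'$ has a vertex whose second height is in the middle of $J$. The argument of Case 1 applies to $C'$, since its first height takes enough values. So $C'$ contains a translate of this vertex that has the same second height and is far from the ends of $I$. This translate is deep.

By Proposition 14, $C$ contains all deep vertices, so it is the only full component. Extending the box as in Case 1 gives an exit at every finite end of $I$ and of $I'$. This proves (a), and proves (c) when $M_j$ is not geared.

*Case 3: $M_j$ is geared.* The generator of $\Lambda_j$ satisfies $1\le k,l\le2N$, and $\tilde M$ lies within distance $N$ of a line of slope $l/k$. This gives the bound on $|I|$. It also shows that all but finitely many vertices with heights at most $b,b'$ are deep in that quadrant. So $D(b,b')$ is well defined, by Proposition 14.

Choose $a\in I$ at distance at least $T/3$ from the ends of $I$. The graph $C$ has vertices far along the line in both directions from first height $a$, and their second heights lie in $I'$. Hence all vertices of $\tilde M$ with first height $a$ are deep in $I\times I'$. Every full component contains such a vertex, which proves (c). It also follows that $C\subseteq D(b,b')$.

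Finally, let a vertex of $D(b,b')$ have an exit at $b$ or $b'$. Its first height exceeds $a$. Follow a walk in $D(b,b')$ from this vertex until the first height reaches $a$ for the first time. This walk stays above the lower ends of the box, and it ends in a deep vertex. So the vertex belongs to $C$, which proves (b). □
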